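\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[font=footnotesize,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{mainres}{Main Results}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CLG}{\mathcal{C}(G,L)}
\newcommand{\hCLG}{\widehat{\mathcal{C}}(G,L)}

\title{Reconfiguration of List Colourings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Suppose that every vertex $v$ of a connected $n$-vertex graph has a list of at least $\deg(v)+1$ colours, and call a proper colouring from these lists unfrozen if some vertex can change its colour without creating a conflict.
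Cambie, Cames van Batenburg, Cranston, van den Heuvel, and Kang proved that, when the maximum degree is at least $3$, any two unfrozen colourings are linked by $O(n^2)$ such changes.
We give a short proof, with the explicit bound $2n^2+4n$.
It is one induction that deletes a vertex at a time, and it needs no block decomposition, no analysis of $2$-cuts, and no separate treatment of regular graphs.
We also show that, unless the graph is complete, the ratio of frozen to unfrozen colourings is at most $4/n$.
This removes the restriction on the maximum degree from the counting part of their theorem.
\end{abstract}

\section{Introduction}

A graph can be coloured greedily as soon as each vertex has more colours to choose from than it has neighbours.
Can we also move between any two of the resulting colourings by changing one vertex at a time?
Not always, since a colouring may allow no change at all.
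Cambie, Cames van Batenburg, Cranston, van den Heuvel, and Kang~\cite{CCCHK} showed that for connected graphs other than paths and cycles nothing else can go wrong.
The purpose of this note is to give a short and self-contained proof of their theorem.

We follow the notation of~\cite{CCCHK}.
A \emph{list-assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colours, and an \emph{$L$-colouring} picks a colour from each list so that adjacent vertices get different colours.
Under a given $L$-colouring, a colour is \emph{free} at $v$ if it lies in $L(v)$ and does not appear on the closed neighbourhood $N[v]$.
To \emph{recolour} $v$ is to give it a free colour; this counts as one \emph{step}.
A vertex with no free colour is \emph{frozen}, as is a colouring in which every vertex is frozen.
All other vertices and colourings are \emph{unfrozen}.
We write $\CLG$ for the graph on the $L$-colourings whose edges are the single steps, and $\hCLG$ for its subgraph induced by the unfrozen colourings.

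\begin{mainres}
Suppose that $G$ is connected, with $n$ vertices and maximum degree $\Delta$, and that $|L(v)|\ge\deg(v)+1$ for every vertex $v$.
\begin{enumerate}
\item[{\rm 1.}] {\rm (\textbf{Key Lemma})}\quad
If some vertex $r$ has $|L(r)|\ge\deg(r)+2$, then $\CLG$ is connected, with diameter at most $n^2+3n$.
\item[{\rm 2.}] {\rm (\textbf{Main Theorem})}\quad
If $\Delta\ge3$, then $\hCLG$ is connected, with diameter at most $2n^2+4n$.
Moreover, unless $G$ is complete, the number of frozen $L$-colourings is at most $4/n$ times the number of unfrozen ones.
\end{enumerate}
\end{mainres}

Both results, and their names, come from~\cite{CCCHK}.
The diameter bounds given there are $\frac12(3n^2+5n)$ and $O(n^2)$, with a remark that the implicit constant can be taken to be $10$.
The counting part of the Main Theorem in~\cite{CCCHK} says that the ratio of frozen to unfrozen colourings tends to $0$ when $\Delta=o(n^{1/4})$.
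Such graphs are not complete once $n$ is large, so the statement above contains the original one.

\medskip
The case of identical lists has a longer history.
Jerrum~\cite{jerrum} observed that with $\Delta+2$ colours all colourings are linked.
For $\Delta+1$ colours, connectedness of the unfrozen colourings and the quadratic bound are due to Feghali, Johnson, and Paulusma~\cite{FJP}.
Bousquet, Feuilloley, Heinrich, and Rabie~\cite{BFHR} made the bound linear for fixed $\Delta$.
In the same setting, Bonamy, Bousquet, and Perarnau~\cite{BBP} bounded the proportion of frozen colourings of a non-complete graph by $(6/7)^{n/(\Delta+1)}$.
This tends to $0$ if $\Delta=o(n)$, a condition that they suspected to be unnecessary; the bound $4/n$ confirms their suspicion.
For general lists, the proportion is bounded in~\cite{CCCHK} by $2^{-n/\Delta^4}$.
These exponential estimates are better than ours when $\Delta$ is small, but for general lists and unrestricted $\Delta$ the order $1/n$ is best possible.

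\subsection{Proof Ideas}

\begin{remark}
From now on, $G$ is a connected graph with $n$ vertices, $|L(v)|\ge\deg(v)+1$ for every vertex~$v$, and `colouring' means $L$-colouring.
\end{remark}

Every step can be undone.
So a colouring reached from an unfrozen colouring is itself unfrozen, and to link two colourings we may recolour both of them until they meet.
We use the following two facts throughout.

\begin{obs}
\label{basic-obs}
Let $\gamma$ be a colouring, and let $v$ be a vertex.
\begin{enumerate}
\item[{\rm (i)}] If $v$ is frozen, then $\gamma$ maps $N[v]$ bijectively onto $L(v)$.
\item[{\rm (ii)}] If we recolour $v$, then $\gamma(v)$ becomes free at every neighbour of $v$ that was frozen.
\end{enumerate}
\end{obs}

\begin{proof}
If $v$ is frozen, then $L(v)\subseteq\gamma(N[v])$, while $|L(v)|\ge|N[v]|$.
This gives (i).
If $x$ is a frozen neighbour of $v$, then by (i) the colour $\gamma(v)$ lies in $L(x)$ and appears in $N[x]$ only on $v$.
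This gives~(ii).
\end{proof}

Suppose that two colourings use the same colour $c$ on a vertex $w$.
To \emph{delete} $w$ is to pass to $G-w$ and remove $c$ from the list of each neighbour of $w$.
This does not decrease $|L(v)|-\deg(v)$ for any remaining vertex $v$, and it does not change which colours are free at $v$.
In particular, every recolouring sequence in $G-w$ is also one in $G$.

Our plan is to make two given colourings agree at $w$, delete $w$, and repeat.
In~\cite{CCCHK} the Key Lemma is proved by such an induction, with a prescribed target colour for $w$.
The Main Theorem is then derived from it in stages: $3$-connected regular graphs, regular graphs with a $2$-cut, several special families, graphs with unequal lists, and finally an induction over the block tree.
We instead run the vertex-by-vertex induction for the Main Theorem itself.

What makes this possible is that we do not prescribe the colour on which the two colourings will agree.
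Agreement then follows from the pigeonhole principle.
The only danger is that, in one of the colourings, $w$ is the sole unfrozen vertex, so that deleting it leaves a frozen colouring.
But then Observation~\ref{basic-obs}(i) applies at every other vertex, and we know enough about the colouring to write down a repair explicitly.

Several ingredients have appeared before.
Moving an unfrozen vertex along a path (Lemma~\ref{push-lem}) is standard~\cite{BFHR,CCCHK,FJP}.
Recolouring both colourings to agree on a vertex before deleting it is used, for larger lists, in~\cite{CCC,CvB}.
Swapping the colours on an edge (Lemma~\ref{swap-lem}) is the device used in~\cite{CCCHK} to count frozen colourings.
The trip along a path and back in Lemma~\ref{leaf-lem} is close in spirit to the way unfrozen vertices are duplicated in~\cite{BFHR}.
We prove everything that we use.

\subsection{Organisation}

Section~\ref{key-sec} shows how to make two colourings agree at a vertex, which already gives the Key Lemma.
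Section~\ref{connect-sec} describes the repairs and proves both parts of the Main Theorem.
We close in Section~\ref{sharp-sec} with two examples and a question.

\section{Proof of the Key Lemma}
\label{key-sec}

Our first lemma unfreezes a chosen vertex, and our second makes two colourings agree there.

\begin{lem}
\label{push-lem}
Starting from an unfrozen colouring, we can unfreeze any given vertex $w$ in at most $n-1$ steps.
\end{lem}

\begin{proof}
While $w$ is frozen, recolour an unfrozen vertex nearest to $w$.
By Observation~\ref{basic-obs}(ii), each such step decreases the distance from $w$ to the set of unfrozen vertices.
\end{proof}

\begin{lem}
\label{agree-lem}
If $w$ is unfrozen under both $\alpha$ and $\beta$, then we can make these colourings agree at $w$ using at most three steps on one of them and at most one step on the other.
\end{lem}

\begin{proof}
Since $|L(w)|>\deg(w)$, some $c\in L(w)$ occurs at most once among the $2\deg(w)$ values $\alpha(x)$ and $\beta(x)$ with $x\in N(w)$.
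In a colouring that does not use $c$ on $N(w)$, we give $w$ the colour $c$ in at most one step.
At most one of the two colourings uses $c$ on $N(w)$, and it does so on a single vertex~$x$.
In that colouring, we first recolour $w$ if $x$ is frozen, which unfreezes $x$.
We then recolour $x$, and recolour $w$ with $c$.
\end{proof}

The Main Theorem needs only these two lemmas, but the Key Lemma follows from them at once.

\begin{cor}
The Key Lemma holds.
\end{cor}

\begin{proof}
We use induction on $n$; the case $n=1$ is trivial.
The vertex $r$ is never frozen.
Let $w\ne r$ be a leaf of a spanning tree.
By Lemmas~\ref{push-lem} and~\ref{agree-lem}, any two colourings can be made to agree at $w$ in at most $2n+2$ steps.
After deleting $w$, we finish in at most $(n-1)^2+3(n-1)$ steps, for a total of at most $n^2+3n$.
\end{proof}

\section{Proof of Connectedness}
\label{connect-sec}

Without a vertex that is never frozen, we must make sure that an unfrozen vertex survives each deletion.
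This motivates the following terms.

\begin{defi}
Fix a vertex $w$.
A colouring is \emph{live} if some vertex other than $w$ is unfrozen, and it is \emph{stuck} if $w$ is its only unfrozen vertex.
A \emph{twin} of $w$ is a vertex $u\ne w$ with $N[u]=N[w]$.
\end{defi}

Each unfrozen colouring is either live or stuck.
Our goal is to reach two live colourings that agree at $w$.

\subsection{Some Simple Repairs}

In this subsection $n\ge2$ and $w$ is fixed.
We give three ways to repair a stuck colouring.
The first applies when $w$ has a twin.

\begin{lem}
\label{twin-lem}
Suppose that $w$ has a twin $u$.
If $\alpha$ is stuck and $\beta$ is any colouring, then in at most $2n-2$ steps in total we can turn $\alpha$ and $\beta$ into live colourings that agree at $w$.
\end{lem}

\begin{proof}
Let $b$ be free at $w$ under $\alpha$.
As $u$ is frozen under $\alpha$, we have $L(u)=\alpha(N[u])=\alpha(N[w])$, so $b\notin L(u)$.
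By Observation~\ref{basic-obs}(i), the vertex $u$ is therefore unfrozen in every colouring that uses $b$ on~$N[w]$.

Starting from $\beta$, consider in turn each neighbour $x$ of $w$ that is coloured $b$.
There are at most $n-2$ of these, and each is adjacent to $u$.
If $x$ is frozen, then recolour $u$ to unfreeze it; now recolour~$x$.
None of these steps introduces the colour $b$.
So afterwards we can give $w$ the colour $b$ in both colourings, and then $u$ is unfrozen in both.
\end{proof}

The second repair, which is a Kempe change, lets $w$ take any colour other than its present one.

\begin{lem}
\label{change-lem}
Suppose that each neighbour of $w$ has a neighbour outside $N[w]$.
If $\gamma$ is stuck and $c\in L(w)\setminus\{\gamma(w)\}$, then in at most $n$ steps we can turn $\gamma$ into a live colouring in which $w$ has colour~$c$.
\end{lem}

\begin{proof}
If $c$ is free at $w$, then we recolour $w$ with $c$, which unfreezes its neighbours.
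Otherwise, the neighbours of $w$ coloured $c$ form a non-empty independent set $X$.
Recolour $w$ with any free colour.
By Observation~\ref{basic-obs}(ii) we can now recolour each vertex of $X$ with $\gamma(w)$, and then recolour $w$ with~$c$.

Pick $x\in X$ and a neighbour $z$ of $x$ outside $N[w]$.
Since $z$ was frozen under $\gamma$, we have $c\in L(z)$, and $x$ was the only vertex of $N[z]$ coloured $c$.
The only vertex that has received $c$ is $w$, so $c$ is now free at $z$.
We have used $|X|+2\le n$ steps.
\end{proof}

For the third repair, and again for counting, we exchange the colours on the ends of an edge.

\begin{lem}
\label{swap-lem}
Let $u$ and $v$ be adjacent vertices that are frozen under $\gamma$, and form $\gamma^{uv}$ from $\gamma$ by exchanging their colours.
Then $\gamma^{uv}$ is a colouring.
A vertex $z$ that is frozen under $\gamma$ is unfrozen under $\gamma^{uv}$ if and only if $N[z]$ contains exactly one of $u$ and $v$.
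If that one is $u$, then $\gamma(u)$ is the only free colour at $z$.
\end{lem}

\begin{proof}
By Observation~\ref{basic-obs}(i), the colour $\gamma(v)$ lies in $L(u)$ and appears in $N[u]$ only on $v$.
The same holds with $u$ and $v$ interchanged, so $\gamma^{uv}$ is a colouring.
If $N[z]$ contains both or neither of $u$ and~$v$, then the set of colours on $N[z]$ does not change.
If it contains only $u$, then by Observation~\ref{basic-obs}(i) this set was $L(z)$, and it loses precisely the colour $\gamma(u)$.
\end{proof}

The third repair handles a vertex of degree $1$, and it returns $w$ to its present colour.
It is the only recolouring argument that needs a vertex of degree at least $3$.

\begin{lem}
\label{leaf-lem}
Suppose that $\Delta\ge3$, that $w$ has a single neighbour $v_1$, and that no vertex $x$ satisfies $N[x]=N[v_1]\setminus\{w\}$.
If $\gamma$ is stuck, then in at most $2n-3$ steps we can turn $\gamma$ into a live colouring in which $w$ has colour $\gamma(w)$.
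\end{lem}

\begin{proof}
Let $v_0v_1\cdots v_k$ be a shortest path from $v_0=w$ to a vertex of degree at least $3$.
Only $v_k$ has neighbours off this path, and it has at least two, so $1\le k\le n-3$.
Write $c_i:=\gamma(v_i)$, and let $c_{-1}$ be a free colour at $w$.
Since $v_k$ is frozen, its neighbours have distinct colours.
Hence it has a neighbour $v_{k+1}$ off the path whose colour $c_{k+1}$ differs from $c_{k-2}$.
The path $v_0\cdots v_{k+1}$ is induced.
Any three consecutive terms of $c_{-1},c_0,\ldots,c_{k+1}$ are distinct, because $c_{-1}$ is free at $w$ and $v_1,\ldots,v_k$ are frozen.
We recolour out along this path and back again; see Figure~\ref{leaf-fig}.

\begin{figure}[!ht]
\[
\begin{array}{l|cccccc}
 & v_0 & v_1 & \cdots & v_{k-1} & v_k & v_{k+1}\\ \hline
\text{at the start} & c_0 & c_1 & \cdots & c_{k-1} & c_k & c_{k+1}\\
\text{after going out} & c_{-1} & c_0 & \cdots & c_{k-2} & c_{k-1} & c_k\\
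\text{after coming back} & c_0 & c_1 & \cdots & c_{k-1} & c_{k+1} & c_k
\end{array}
\]
\caption{The colours on the path in the proof of Lemma~\ref{leaf-lem}.\label{leaf-fig}}
\end{figure}

First, for $i=0,\ldots,k+1$, recolour $v_i$ with $c_{i-1}$.
For $i\ge1$ this is allowed by Observation~\ref{basic-obs}(ii), since $v_i$ stays frozen until $v_{i-1}$ is recoloured.
Next, recolour $v_k$ with $c_{k+1}$.
This colour lies in $L(v_k)$, and under $\gamma$ it appeared in $N[v_k]$ only on $v_{k+1}$.
The two neighbours of $v_k$ that have changed now have colours $c_{k-2}$ and $c_k$, so the step is allowed.
Finally, for $i=k-1,\ldots,0$, recolour $v_i$ with $c_i$.
At that moment $v_{i+1}$ has colour $c_{i+1}$ or $c_{i+2}$, and $v_{i-1}$ (if $i\ge1$) has colour $c_{i-2}$, so these steps are allowed too.

After these $2k+3\le2n-3$ steps we have reached $\gamma^{v_kv_{k+1}}$.
By Lemma~\ref{swap-lem}, this colouring is live provided that some $z\ne w$ lies in exactly one of $N[v_k]$ and $N[v_{k+1}]$.
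If $k\ge2$, then we take $z=v_{k-1}$.
If $k=1$, then $z$ exists because the sets $N[v_1]\setminus\{w\}$ and $N[v_2]$ are different and neither contains $w$.
\end{proof}

\subsection{Proof of the Main Theorem}

Call a graph \emph{suitable} if it is connected and has either maximum degree at least $3$ or at most three vertices.
Allowing these small graphs lets the induction run all the way down to a single vertex.

\begin{theorem}
\label{connected-thm}
If $G$ is suitable, then any two unfrozen colourings $\alpha$ and $\beta$ are at distance at most $2n^2+4n$ in $\hCLG$.
\end{theorem}

\begin{proof}
We use induction on $n$.
The case $n=1$ is trivial, so let $n\ge2$.

There is a vertex $w$ for which $G-w$ is suitable.
Indeed, if $n\le4$, then any leaf of a spanning tree will do.
If $n\ge5$, then we extend a subgraph $K_{1,3}$ to a spanning tree and take a leaf outside that subgraph.
Among all $w$ for which $G-w$ is suitable, choose one of least degree.
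No neighbour $u$ of $w$ has $N[u]\subsetneq N[w]$.
For otherwise $G-u$ would contain a spanning copy of $G-w$, with $w$ in the role of $u$; so $G-u$ would be suitable, although $\deg(u)<\deg(w)$.
Thus either $w$ has a twin, or each neighbour of $w$ has a neighbour outside $N[w]$.

We will turn $\alpha$ and $\beta$ into live colourings that agree at $w$, using at most $4n+2$ steps in total.
Deleting $w$ then leaves two unfrozen colourings of $G-w$, and the theorem follows because
\[
(4n+2)+2(n-1)^2+4(n-1)=2n^2+4n.
\]
We keep the names $\alpha$ and $\beta$ as the colourings change.

Unfreeze $w$ in both colourings by Lemma~\ref{push-lem}, and consider the steps given by Lemma~\ref{agree-lem}.
If they produce two live colourings, then we are done.
Otherwise we may assume, by symmetry, that they make $\alpha$ stuck, and we perform only the steps on $\alpha$.
Now $\alpha$ is stuck, $w$ is unfrozen under $\beta$, and we have used at most $2(n-1)+3=2n+1$ steps.
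It suffices to finish in $2n+1$ more.

If $w$ has a twin, then we finish by Lemma~\ref{twin-lem}.
So assume that it has none, and hence that Lemma~\ref{change-lem} applies.
By recolouring $w$ in $\beta$ if necessary, which takes one step, we ensure that $\beta(w)\ne\alpha(w)$.

\smallskip
\textbf{Case 1: $\beta$ is live.}
Apply Lemma~\ref{change-lem} to $\alpha$, with $c=\beta(w)$.

\smallskip
\textbf{Case 2: $\beta$ is stuck and $|L(w)|\ge3$.}
Apply Lemma~\ref{change-lem} to both $\alpha$ and $\beta$, with the same colour $c\in L(w)\setminus\{\alpha(w),\beta(w)\}$.

\smallskip
\textbf{Case 3: $\beta$ is stuck and $|L(w)|=2$.}
Now $w$ has a single neighbour $v_1$.
Suppose that some vertex $x$ has $N[x]=N[v_1]\setminus\{w\}$.
Both $x$ and $v_1$ are frozen under $\alpha$, so Observation~\ref{basic-obs}(i) gives $L(v_1)\setminus L(x)=\{\alpha(w)\}$.
In the same way $L(v_1)\setminus L(x)=\{\beta(w)\}$, a contradiction.
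So there is no such $x$, and in particular $G$ is not a path on three vertices.
Since $w$ has degree $1$ and no twin, it follows that $n\ge4$, and therefore $\Delta\ge3$.

By Lemma~\ref{leaf-lem}, we can make $\alpha$ live and end with the same colour on $w$.
In $\beta$ we recolour $w$.
Its new colour must be $\alpha(w)$, and this step unfreezes $v_1$.

\smallskip
Each case takes at most $2n$ steps, which completes the proof.
\end{proof}

\subsection{Few Frozen Colourings}

The second part of the Main Theorem follows from Lemma~\ref{swap-lem} by double counting.

\begin{lem}
\label{count-lem}
Suppose that $G$ has $F$ frozen colourings and $U$ unfrozen colourings.
If $G$ is not complete, then $F\le 4U/n$.
\end{lem}

\begin{proof}
Every vertex $u$ has a neighbour $v$ with $N[u]\ne N[v]$, since otherwise $N[u]$ would induce a complete component of $G$.
So there are at least $n/2$ edges $uv$ of this kind.
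By Lemma~\ref{swap-lem}, each such edge and each frozen colouring $\alpha$ give an unfrozen colouring $\alpha^{uv}$.
We show that no colouring $\gamma$ arises more than twice in this way, which yields $Fn/2\le2U$.

Fix a vertex $z$ and a colour $c$ that is free at $z$ under $\gamma$.
Suppose that $\gamma=\alpha^{uv}$ with $\alpha$ frozen.
By Lemma~\ref{swap-lem}, we can name the ends of the edge so that $u\in N[z]$ and $v\notin N[z]$, and then $c=\alpha(u)=\gamma(v)$.
Hence $\gamma$ maps $N[z]\setminus\{u\}$ bijectively onto $L(z)\setminus\{c\}$.
If another vertex $u'\in N[z]$ has this property in place of $u$, then $\gamma(u')=\gamma(u)$, and $N[z]\setminus\{u\}$ has at most one vertex of that colour.
So $\gamma$, $z$, and $c$ leave at most two choices for $u$.
Given $u$, the vertex $v$ is its unique neighbour with $\gamma(v)=c$, because the colours on $N[u]$ are distinct under $\alpha$ and hence also under $\gamma$.
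Finally, $\gamma$ and $uv$ determine $\alpha$.
\end{proof}

\section{Sharpness and Open Questions}
\label{sharp-sec}

It is noted in~\cite{CCCHK} that the quadratic order of the diameter cannot be improved, and that the Main Theorem can fail for paths and cycles.
Our first example locates this failure in the proof above: without a vertex of degree at least $3$, Case~3 can be a real obstruction.

\begin{example}
Give the vertices of a path on four vertices the lists $\{1,2\}$, $\{1,2,3\}$, $\{1,2,3\}$, $\{1,2\}$, in order, and let $w$ be the first vertex.
The colourings $1321$ and $2312$ are both stuck.
The component of the first consists of $1321$, $2321$, $2121$, $2131$, and $2132$, so it does not contain the second.
\end{example}

Our second example shows that Lemma~\ref{count-lem} is sharp up to the constant factor.

\begin{example}
For $m\ge3$, form $G$ from $K_m$ by joining a new vertex $w$ to one vertex $u$, so that $n=m+1$.
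Let $L(w)=\{0,1\}$ and $L(u)=\{0,1,\ldots,m\}$, and give all other vertices the list $\{1,\ldots,m\}$.
There are $m!$ colourings with $w$ coloured $0$, and $m!+(m-1)(m-1)!$ with $w$ coloured~$1$.
A colouring is frozen exactly when $w$ has colour $0$ and $u$ has colour $1$.
Thus $F=(m-1)!$, and $F/U=1/(3m-2)=1/(3n-5)$.
\end{example}

Cambie et al.~\cite{CCCHK} conjectured that the diameter of $\hCLG$ is $O(n)$ when the minimum degree is at least $3$.
Our induction does not preserve the minimum degree, and it may spend a linear number of steps on a single vertex, so it does not settle this.
However, reaching agreement in Lemma~\ref{agree-lem} takes at most four steps, whatever the degree of $w$.
This suggests the following question.

\begin{question}
If $G$ has minimum degree at least $3$, can the order of deletion be chosen, and enough unfrozen vertices be maintained, so that all the unfreezing and all the repairs take only $O(n)$ steps in total?
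\end{question}

\end{document}
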